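# A short proof of the limit theorem for tensorial JADE

Claude

*Autonomous unpublished manuscript*

**Abstract.** Virta, Li, Nordhausen and Oja found the asymptotic expansion of the tensorial JADE estimator. We give a short, self-contained proof based on one linearization formula, used twice. It treats both versions of the estimator and tensors of every order at once, and it needs sixth moments instead of eighth. The same argument gives the expansion under arbitrary invertible mixing, where the two versions are in general no longer equivalent.

## 1. Known results and what is new

JADE is due to Cardoso and Souloumiac [2]. Its asymptotics for vector data were studied in [3, 4], and the perturbation theory of joint diagonalizers goes back to Cardoso [5].

Virta, Li, Nordhausen and Oja [1] introduced the tensor version, TJADE, in two variants $c=1,2$. Their main result [1, Theorem 2] is its consistency and asymptotic expansion, under eighth moments and identity (hence orthogonal) mixing. The later paper [8] proves that a faster estimator is asymptotically equivalent to TJADE, and takes the limit law itself from [1]. I know of no proof other than the original one, which has four parts:

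1. It imports the arguments for consistency and for the diagonal entries from [6], which refers in turn to [7].
2. It expands the whitening matrix and the rotation separately, the latter by the perturbation result [4, Lemma 2].
3. It writes a fourth moment of the standardized data as an eight-index sum. It removes six estimated factors from this sum one at a time, and then removes the sample mean.
4. It needs a similar calculation for the covariance correction, and a further one for $c=2$. These are not written out.

**The new proof.** We expand neither the whitening matrix nor the rotation. We work with the unmixed data and treat each row as a single random vector. Independence of the rows shows in one step that centering and the standardization of all other modes have no first-order effect (Lemma 2). What remains is two linear equations in two unknowns. The only limit theorems used are the law of large numbers and the central limit theorem.

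Linearizing estimating equations at the unmixed data is a classical device for vector data [9, 10]. The compactness argument and the first-order condition below are also standard. The contribution is the row-wise form of the linearization, which makes the calculations in parts 2–4 unnecessary.

**Stronger conclusions.** Sixth moments suffice, and entries in the same row need only be uncorrelated. Section 5 removes the restriction to orthogonal mixing. To my knowledge these extensions are new.

The whole proof of the main theorem is in Section 3. Sections 4 and 5 also recover the other two results of [1], its Corollary 1 and Theorem 1. References to [1] are to the arXiv version. Its statements contain two sign misprints, which are corrected here and explained in Section 4.

## 2. The estimator and the theorem

We observe $n$ independent copies of a random $p_1\times\dots\times p_r$ tensor, and write $\mathbb E_n$ for the sample average. Until Section 5 the mixing is the identity, as in [1, Theorem 2].

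Fix a mode $m$ and flatten the tensor along it. This gives a $p\times q$ matrix $Z$, where $p=p_m$ and $q=\prod_{j\ne m}p_j$. Its rows, written as column vectors, are $z_1,\dots,z_p\in\mathbb R^q$. We write $|x|$ for the Euclidean norm, $E^{ij}$ for the matrix units, and
$$\langle x,y\rangle=x^Ty/q .$$

**Standardization.** Let $\bar Z=\mathbb E_nZ$ and $\hat\Sigma_m=q^{-1}\mathbb E_n(Z-\bar Z)(Z-\bar Z)^T$. Define $\hat\Sigma_j$ in the same way for the other modes. The standardized data are
$$X_{\rm st}=\hat\Sigma_m^{-1/2}(Z-\bar Z)R,\qquad R=\bigotimes_{j\ne m}\hat\Sigma_j^{-1/2},$$
with symmetric square roots. Under the assumptions below these exist with probability tending to one.

**Rotation.** For any sample of $p\times q$ matrices $Y$, put $G=YY^T$ and $\Xi=q^{-1}\mathbb E_nG$, and define
$$
C^{ij}(Y)=\begin{cases}
q^{-1}\mathbb E_n[G_{ij}\,G]-\Xi\,(q\delta_{ij}I+E^{ij}+E^{ji})\,\Xi,&c=1,\\[2pt]
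q^{-1}\mathbb E_n[GE^{ij}G]-\Xi\,(\delta_{ij}I+qE^{ij}+E^{ji})\,\Xi,&c=2.
\end{cases}\tag{1}
$$
Let $J(Y)=\sum_{i,j,k}C^{ij}_{kk}(Y)^2$. For orthogonal $V$, (1) gives $C^{ij}(VY)=\sum_{a,b}v_{ia}v_{jb}\,VC^{ab}(Y)V^T$. Since $V\otimes V$ is orthogonal,
$$J(VY)=\sum_{i,j}\big\|\operatorname{diag}\big(VC^{ij}(Y)V^T\big)\big\|^2.\tag{2}$$
The right side is the joint diagonalization criterion of [1]. A *TJADE estimate* is a matrix $\Phi=U\hat\Sigma_m^{-1/2}$, where $U$ maximizes $J(VX_{\rm st})$ over orthogonal $V$.

**Notation for the expansion.** Put
$$\kappa_k=q^{-1}E|z_k|^4-(q+2),\qquad g_k(x)=|x|^2x-E\big[|z_k|^2z_k\big],$$
$$s_{kl}=\mathbb E_n\langle z_k,z_l\rangle,\qquad h_{kl}=\mathbb E_n\langle g_k(z_k),z_l\rangle,\qquad d_{kl}=(q+2)(\kappa_k-\kappa_l)+\kappa_k^2 .$$

**Theorem 1.** *Suppose that the entries of $Z$ are uncorrelated, with mean $0$, variance $1$ and finite sixth moments. Suppose that the rows are independent and that at most one $\kappa_k$ is zero. Then, for $c=1$ and for $c=2$, every sequence of TJADE estimates satisfies, after permuting its rows and changing their signs, $\Phi\to_P I$ and*
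$$\phi_{kk}-1=-\tfrac12(s_{kk}-1)+o_P(n^{-1/2}),\tag{3}$$
$$\phi_{kl}=\frac{\kappa_kh_{kl}-\kappa_lh_{lk}-d_{kl}s_{kl}}{\kappa_k^2+\kappa_l^2}+o_P(n^{-1/2})\qquad(k\ne l).\tag{4}$$

In [1] all entries are independent. Then $\kappa_k$ is the mean excess kurtosis of row $k$, and
$$h_{kl}=\frac1q\sum_a\mathbb E_n\big[(z_{ka}^3-Ez_{ka}^3)z_{la}\big]+\frac1q\sum_{a\ne b}\mathbb E_n\big[z_{ka}^2z_{kb}z_{lb}\big].$$
This is $\hat q_{kl}+\hat r_{kl}$ in the notation of [1], so $\kappa_kh_{kl}$ is their $\hat\psi_{kl}$. Thus Theorem 1 contains [1, Theorem 2], with the sign of $\hat\psi_{lk}$ corrected.

## 3. Proof of Theorem 1

Let $S=(s_{kl})$. By the central limit theorem, $\bar Z$, $S-I$ and all $\hat\Sigma_j-I$ are $O_P(n^{-1/2})$. Hence $R=I+O_P(n^{-1/2})$ and $\hat\Sigma_m=S+O_P(n^{-1})$.

For any random matrix $\Phi\to_PI$, put
$$Y=\Phi(Z-\bar Z)R,\qquad t=n^{-1/2}+\|\Phi-I\|,$$
and write $\approx$ for equality up to $o_P(t)$. The difference $\Delta=Y-Z$ is an affine function of $Z$. Its coefficients are the same for all observations and are $O_P(t)$. Denote the rows of $Y$ and $\Delta$ by $y_k$ and $\Delta_k$.

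**Lemma 2.** *Let $k\neq l$, and let $g:\mathbb R^q\to\mathbb R^q$ be a polynomial map of degree at most three with $Eg(z_k)=0$. Write $g'$ for its Jacobian matrix. Then*
$$\mathbb E_n\langle g(y_k),y_l\rangle\approx\mathbb E_n\langle g(z_k),z_l\rangle+\phi_{kl}\,q^{-1}E\operatorname{tr}g'(z_k)+\phi_{lk}\,E\langle g(z_k),z_k\rangle .$$

*Proof.* Expand $\mathbb E_n\langle g(z_k+\Delta_k),z_l+\Delta_l\rangle$ as a polynomial in the coefficients of $\Delta$. Only sample moments of $Z$ of order at most four occur, and they converge by the law of large numbers. The constant term is $\mathbb E_n\langle g(z_k),z_l\rangle$. The terms of degree two or more are $O_P(t^2)$. Up to $o_P(t)$, the linear terms equal
$$E\langle g'(z_k)\Delta_k,z_l\rangle+E\langle g(z_k),\Delta_l\rangle,$$
where the coefficients of $\Delta$ are held fixed in the expectations.

The vector $z_l$ is centered and independent of the other rows. So the first expectation involves only the part of $\Delta_k$ that depends on $z_l$, which is $\phi_{kl}Rz_l$. Likewise $g(z_k)$ is centered, so the second involves only the part $\phi_{lk}Rz_k$ of $\Delta_l$. Replace $R$ by $I$, at a cost of $O_P(t^2)$, and use $Ez_lz_l^T=I$. ∎

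### Step 1. Consistency

For all indices,
$$q^{-1}E\big[(z_i^Tz_j)(z_k^Tz_l)\big]=q\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}+\kappa_i\mathbf 1\{i=j=k=l\}.$$
Indeed, both sides vanish if some index occurs exactly once. For $i\ne k$ we have $E|z_i|^2|z_k|^2=q^2$ and $E(z_i^Tz_k)^2=q$. The case of four equal indices is the definition of $\kappa_i$.

By (1), it follows that $C^{ij}(Z)\to_P\delta_{ij}\kappa_iE^{ii}$ for both values of $c$. The product averaged in an off-diagonal entry contains no row more than three times, so it has finite variance, and that entry is $O_P(n^{-1/2})$. Also $C^{ij}(Y)=C^{ij}(Z)+O_P(t)$, because (1) is a polynomial in sample moments of order at most four. Therefore
$$C^{ij}(Y)\to_P\delta_{ij}\kappa_iE^{ii},\qquad C^{ij}_{kl}(Y)=O_P(t)\quad(k\ne l).\tag{5}$$

Apply (5) to $X_{\rm st}$, that is, with $\hat\Sigma_m^{-1/2}$ as $\Phi$. By (2), uniformly in orthogonal $V$,
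$$J(VX_{\rm st})\to_P\sum_i\kappa_i^2\sum_kv_{ki}^4\ \le\ \sum_i\kappa_i^2 .$$
Equality holds exactly when every column $i$ with $\kappa_i\ne0$ is a signed coordinate vector. There are at least $p-1$ such columns, so this means that $V$ is a signed permutation matrix. By compactness, the distance from the maximizer $U$ to the signed permutation matrices tends to zero in probability.

Permuting the rows of $U$ and changing their signs does not change the criterion. So we may assume $U\to_PI$. From now on $\Phi=U\hat\Sigma_m^{-1/2}\to_PI$, and $Y=UX_{\rm st}$ is the unmixed sample.

### Step 2. Two equations

By construction $\Phi\hat\Sigma_m\Phi^T=I$. Multiplying out gives $(\Phi-I)+(\Phi-I)^T+(S-I)=O_P(t^2)$, that is,
$$\phi_{kk}-1\approx-\tfrac12(s_{kk}-1),\qquad \phi_{kl}+\phi_{lk}\approx-s_{kl}\quad(k\ne l).\tag{6}$$

Next, $V=I$ maximizes $J(VY)$. Differentiating (2) along the rotations of the $(k,l)$ plane gives, with $C^{ij}=C^{ij}(Y)$,
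$$\sum_{i,j}\big(C^{ij}_{kk}-C^{ij}_{ll}\big)\big(C^{ij}_{kl}+C^{ij}_{lk}\big)=0 .$$
By (5), the second factor is $O_P(t)$. The first tends to $\kappa_k$ if $i=j=k$, to $-\kappa_l$ if $i=j=l$, and to $0$ otherwise. The matrices $C^{kk}$ are symmetric, so
$$\kappa_kC^{kk}_{kl}\approx\kappa_lC^{ll}_{lk}.\tag{7}$$

### Step 3. Solving them

Since $\mathbb E_ny_l=0$, both lines of (1) give
$$C^{kk}_{kl}=\mathbb E_n\langle g_k(y_k),y_l\rangle-(\Xi D\Xi)_{kl}\tag{8}$$
for a constant diagonal matrix $D$.

Lemma 2 with $g(x)=x$, together with (6), gives $\Xi_{kl}\approx s_{kl}+\phi_{kl}+\phi_{lk}\approx0$ for all $k\ne l$. Every term of $(\Xi D\Xi)_{kl}$ contains an off-diagonal entry of $\Xi$, so $(\Xi D\Xi)_{kl}\approx0$.

Now use Lemma 2 with $g=g_k$. Here $g_k'(x)=|x|^2I+2xx^T$ has trace $(q+2)|x|^2$, and $E\langle g_k(z_k),z_k\rangle=q+2+\kappa_k$. With (6), this gives
$$C^{kk}_{kl}\approx h_{kl}+(q+2)\phi_{kl}+(q+2+\kappa_k)\phi_{lk}\approx h_{kl}-(q+2)s_{kl}+\kappa_k\phi_{lk}.\tag{9}$$
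Insert (9) on both sides of (7), and substitute $\phi_{lk}\approx-s_{kl}-\phi_{kl}$:
$$(\kappa_k^2+\kappa_l^2)\,\phi_{kl}\approx\kappa_kh_{kl}-\kappa_lh_{lk}-d_{kl}s_{kl}.\tag{10}$$

The coefficient on the left is nonzero. The right side is an average of independent, identically distributed centered variables with finite variance, so it is $O_P(n^{-1/2})$. Thus (6) and (10) give $t=O_P(n^{-1/2})+o_P(t)$, and hence $t=O_P(n^{-1/2})$. Every error $o_P(t)$ is therefore $o_P(n^{-1/2})$, which proves (3) and (4). ∎

## 4. The limiting variances

By Theorem 1 and the central limit theorem, $\sqrt n\operatorname{vec}(\Phi-I)$ has a centered normal limit. Suppose now that all entries of $Z$ are independent, and put
$$\beta_{ka}=Ez_{ka}^4,\qquad\beta_k=\frac1q\sum_a\beta_{ka}=\kappa_k+3,\qquad\omega_k=\frac1q\sum_a\operatorname{Var}z_{ka}^3,$$
$$\rho_{kl}=\frac1q\sum_a(\beta_{ka}-\beta_k)(\beta_{la}-\beta_l),\qquad \nu_k=\omega_k-\beta_k^2+(q-1)(\kappa_k+2).$$

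**Corollary 3** ([1, Corollary 1], with $\zeta_k=\kappa_k^2\nu_k$). *The limiting variances are*
$$\operatorname{ASV}(\phi_{kk})=\frac{\beta_k-1}{4q},\qquad
\operatorname{ASV}(\phi_{kl})=\frac{\kappa_k^2\nu_k+\kappa_l^2\nu_l+\kappa_l^4-2\kappa_k\kappa_l\rho_{kl}}{q(\kappa_k^2+\kappa_l^2)^2}\quad(k\ne l).$$

*Proof.* The first formula is immediate from (3). For the second, let $u_k=g_k(z_k)-(q+2+\kappa_k)z_k$. The numerator of (4) is the sample average of
$$\kappa_k\langle u_k,z_l\rangle-\kappa_l\langle u_l,z_k\rangle-\kappa_l^2\langle z_k,z_l\rangle .$$
The coordinates of $u_k$ are
$$u_{ka}=(z_{ka}^3-Ez_{ka}^3-\beta_kz_{ka})+z_{ka}\sum_{b\ne a}(z_{kb}^2-1).$$
Hence $E\langle u_k,u_k\rangle=\nu_k$, and $Eu_kz_k^T=\operatorname{diag}(\beta_{ka}-\beta_k)_a$, which has trace zero. So the three inner products have variances $\nu_k/q$, $\nu_l/q$ and $1/q$. The first two have covariance $\rho_{kl}/q$, and both are uncorrelated with the third. ∎

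**The two misprints.** Theorem 2 of [1] is printed with $\hat\psi_{kl}+\hat\psi_{lk}$, although the proof there leads to the difference. Its Corollary 1 has $\kappa_k-2$ where $\nu_k$ has $\kappa_k+2$.

Independent uniform $\pm1$ entries show that both corrections are necessary. For these, $\kappa_k=-2$ and $h_{kl}=qs_{kl}$. The printed expansion would give $\phi_{kl}+\phi_{lk}\approx-(q+1)s_{kl}$, contradicting the whitening identity (6). The printed variance would have numerator $16-32(q-1)$, which is negative for $q\ge2$.

## 5. Arbitrary mixing

Now let the observed tensor be $\mu+Z\odot_1\Omega_1\cdots\odot_r\Omega_r$, where $\odot_j$ is multiplication along mode $j$ and each $\Omega_j$ is invertible. Put $W_j=\bigotimes_{i\ne j}\Omega_i^T\Omega_i$, and let $w_j>0$ be the mean of its diagonal entries. By moving a scalar between the mixing matrices we may assume $w_m=1$. Write
$$W=W_m,\qquad s^W_{kl}=\mathbb E_n\langle z_k,Wz_l\rangle .$$

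**Theorem 4.** *Let $Z$ be as in Theorem 1. Let $\hat\Phi_m$ be a mode-$m$ TJADE estimate computed from the mixed data, and put $\Phi=\hat\Phi_m\Omega_m$. After permuting rows and changing their signs, $\phi_{kk}-1=-\frac12(s^W_{kk}-1)+o_P(n^{-1/2})$, and for $k\ne l$,*
$$\phi_{kl}=\frac{\kappa_kh_{kl}-\kappa_lh_{lk}-d_{kl}s^W_{kl}+b_c(\kappa_k-\kappa_l)(s^W_{kl}-s_{kl})}{\kappa_k^2+\kappa_l^2}+o_P(n^{-1/2}),$$
*where $b_1=2q+2$ and $b_2=q+3$.*

*Proof.* We have $\hat\Sigma_m=\Omega_mT_m\Omega_m^T$, where
$$T_m=q^{-1}\mathbb E_n(Z-\bar Z)W(Z-\bar Z)^T=(s^W_{kl})+O_P(n^{-1}).$$
In the same way, for every mode, $\hat\Sigma_j=\Omega_jT_j\Omega_j^T$ with $T_j=w_jI+O_P(n^{-1/2})$. The matrices $Q_j=\hat\Sigma_j^{-1/2}\Omega_jT_j^{1/2}$ are orthogonal, and
$$X_{\rm st}=\tau\,Q_mT_m^{-1/2}(Z-\bar Z)R\,Q^T,\tag{11}$$
where now
$$\tau=\prod_jw_j^{-1/2},\qquad Q=\bigotimes_{j\ne m}Q_j,\qquad R=\bigotimes_{j\ne m}(T_j/w_j)^{-1/2}=I+O_P(n^{-1/2}).$$
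Since $J(\tau YQ^T)=\tau^8J(Y)$, the matrix $UQ_m$ maximizes $J\big(VT_m^{-1/2}(Z-\bar Z)R\big)$. Also $\Phi=(UQ_m)T_m^{-1/2}$. So Steps 1 and 2 apply with $T_m$ in place of $\hat\Sigma_m$, and (6) holds with $s^W$ in place of $s$.

In Step 3, Lemma 2 now gives $\Xi_{kl}\approx s_{kl}-s^W_{kl}$. The matrix $D$ in (8) is $qI+2E^{kk}$ for $c=1$, and $I+(q+1)E^{kk}$ for $c=2$. Since $\Xi=I+O_P(t)$, we get $(\Xi D\Xi)_{kl}\approx(D_{kk}+D_{ll})\Xi_{kl}=b_c\Xi_{kl}$. Thus (9) becomes
$$C^{kk}_{kl}\approx h_{kl}-(q+2)s^W_{kl}+\kappa_k\phi_{lk}+b_c(s^W_{kl}-s_{kl}).$$
Insert this in (7), substitute $\phi_{lk}\approx-s^W_{kl}-\phi_{kl}$, and bound $t$ as in Step 3. ∎

Orthogonal mixing gives $W=I$, and we recover (3) and (4). In general $n\operatorname{Var}(s^W_{kl}-s_{kl})=\|W-I\|_F^2/q^2$ and $b_1-b_2=q-1$. So the two variants of TJADE differ at order $n^{-1/2}$ whenever $W\ne I$ and the $\kappa_k$ are not all equal.

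**The population identity** ([1, Theorem 1]). Suppose that all entries of $Z$ are independent. With expectations in place of sample averages, $T_j=w_jI$, and (11) reads $X_{\rm st}=\tau Q_mZQ^T$. Write $X_{\rm st}=(x_{ia})$ and $Q_m=(o_{is})$.

The four terms that define the $(k,l)$ entry of the population matrix $C^{ij}$ in [1] add up, for $c=1$, to
$$K_{ijkl}=q^{-1}\sum_{a,b}\operatorname{cum}(x_{ia},x_{ja},x_{kb},x_{lb}).$$
For $c=2$ they add up to $K_{kijl}$. Cumulants are multilinear, and mixed cumulants of independent variables vanish. Hence
$$K_{ijkl}=\frac{\tau^4}{q}\sum_{s,e}(\beta_{se}-3)\,o_{is}o_{js}o_{ks}o_{ls}\Big(\sum_aQ_{ae}^2\Big)^2=\tau^4\sum_s\kappa_s\,o_{is}o_{js}o_{ks}o_{ls}.$$
This is symmetric in its four indices. So, for both values of $c$,
$$C^{ij}=\tau^4\,Q_m\Big(\sum_so_{is}o_{js}\kappa_sE^{ss}\Big)Q_m^T,$$
which is Theorem 1 of [1].
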